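\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Double exponential decay with bounded drift]
{A short proof of the sharp double exponential lower bound for heat
equations with bounded drift and critical potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kukavica and Xu proved that the $L^2(\R^n)$ norm of a nonzero solution of
$\partial_tu-\Delta u=vu+w\cdot\nabla u$ decays at most double
exponentially if $w$ is bounded and $v$ is small in $L^\infty_tL^{n/2}_x$
or lies in $L^\infty_tL^p_x$ with $p>n/2$. Their proof rests on Carleman
estimates for the Hermite operator. We give a short self-contained proof of
a slightly stronger inequality. It uses one estimate for the constant
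coefficient operator $\partial_t-\Delta-1$ and a tangent line argument.
We also prove sharpness by an explicit smooth real example with $v=0$.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{energy solution} of
\begin{equation}\label{pde}
 \partial_tu-\Delta u=vu+w\cdot\nabla u\qquad\text{on } I\times\R^n
\end{equation}
is a distributional solution in $C(I;L^2)\cap L^2_{\rm loc}(I;H^1)$. The
functions $u,v,w$ may be complex-valued, and $n\ge3$ unless stated
otherwise. We write $N(t)=\|u(t)\|_2$. Constants denoted by $C$ depend only
on $n$.

\subsection*{Known results}
For bounded $v$ and $w$, the classical Dirichlet quotient method shows that
$N$ decays at most double exponentially; see Agmon and Nirenberg~\cite{AN},
Poon~\cite{Poon}, and Miles and Doering~\cite{MD}. That method needs
$vu\in L^2_x$, which may fail for $v\in L^\infty_tL^{n/2}_x$.

Kukavica and Xu treated such potentials, first for $w=0$~\cite{KX1} and
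then for bounded~$w$~\cite{KX2}. Their main theorem
\cite[Theorem~2.1]{KX2} gives constants $\epsilon,\eta,C$, depending only
on $n$, with the following property. Suppose that
$\|v\|_{L^\infty_tL^{n/2}_x}\le\epsilon$, that $t_1<t_2<t_3$, and that
$N(t_1),N(t_2)>0$. Put $\mu=\|w\|_\infty^2$ and
\begin{equation}\label{Lambda}
 d=t_2-t_1,\qquad T=t_3-t_2,\qquad
 \Lambda=1+\log_+\frac{N(t_1)}{N(t_2)}+\mu d .
\end{equation}
Then
\begin{equation}\label{KX}
 N(t_3)\ge N(t_2)\exp\bigl(-C^{k+1}\Lambda\bigr),\qquad
 k=\bigl\lceil\max\{2T/d,\;2\mu T/\eta\}\bigr\rceil .
\end{equation}
By \cite[Theorem~3.1]{KX2}, the same holds for every $v\in L^\infty_tL^p_x$,
$n/2<p\le\infty$, with $\mu=\|w\|_\infty^2+R$, where
\begin{equation}\label{R}
 R=\epsilon^{-n/(2p-n)}\|v\|_{L^\infty_tL^p_x}^{2p/(2p-n)}
 \quad(p<\infty),\qquad R=\|v\|_\infty\quad(p=\infty).
\end{equation}

To my knowledge theirs is the only proof. It starts from the endpoint
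parametrix of Koch and Tataru \cite[Proposition~5.1]{KT} for the parabolic
Hermite operator, which builds on Escauriaza and Vega~\cite{EV}.
In~\cite{KX1} these parametrices are patched into a Carleman estimate with a
convex weight. In~\cite{KX2} a drift is added to that estimate, which is
then transferred through similarity variables, averaged over spatial
centers, applied to a truncated extension of $u$ on a short interval, and
iterated.

Periodic solutions with bounded drift and double exponential decay were
constructed by Krymskii, Logunov and Pagano~\cite{KLP} and, with a real
divergence-free drift, by Rowan~\cite{Rowan}. Kukavica and Xu localize
Rowan's example to $\R^n$, $n\ge3$, at the cost of a small potential and of
the divergence condition \cite[Theorem~4.1, Corollary~4.2]{KX2}.

\subsection*{What is new}
We give short direct proofs of the next two theorems, which contain all the
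theorems of~\cite{KX2}.

\begin{theorem}\label{main}
For $n\ge3$ there are $\epsilon,C>0$, depending only on $n$, with the
following property. Let $u$ be an energy solution of \eqref{pde} on
$[t_1,t_3]$, where $v=v_c+v_b$ and
\[
 \|v_c\|_{L^\infty_tL^{n/2}_x}\le\epsilon,\qquad
 \|v_b\|_\infty+\|w\|_\infty^2\le\mu .
\]
If $t_1<t_2<t_3$ and $N(t_2)>0$, then, in the notation \eqref{Lambda},
\begin{equation}\label{bound}
 N(t_3)\ge N(t_2)\exp\bigl(-C(1+T/d)\,e^{C\mu T}\Lambda\bigr).
\end{equation}
\end{theorem}

This implies \eqref{KX} with $\eta=1$, because then $T/d\le k/2$ and
$\mu T\le k/2$. In the critical case take $v_b=0$. In the subcritical case
take $v_c=v\mathbf 1_{\{|v|>R\}}$ with $R$ from \eqref{R}, as
in~\cite{KX2}. Then $|v_b|\le R$. If $p=\infty$ or $R=0$ then $v_c=0$, and
otherwise
$\|v_c(t)\|_{n/2}^{n/2}\le R^{n/2-p}\|v(t)\|_p^p\le\epsilon^{n/2}$.
The exponent in \eqref{bound} is linear in $T/d$, whereas the one in
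\eqref{KX} is exponential. In particular, $\mu=0$ also gives the
exponential lower bound of \cite[Theorem~2.2]{KX1}.

\begin{theorem}\label{sharp}
For $n\ge2$ there are a bounded smooth real vector field $w$ and a smooth
real energy solution of $\partial_tu-\Delta u=w\cdot\nabla u$ on
$[0,\infty)\times\R^n$ such that
\[
 0<\|u(t)\|_2\le C\exp\bigl(-\tfrac12e^{2t}\bigr)
 \qquad\text{for all }t\ge0 .
\]
\end{theorem}

Since $v=0$, this one example gives the sharpness results of \cite{KX2} for
all potential classes at once. Its proof does not use Rowan's theorem.

\subsection*{Method and credit}
We conjugate the equation only by the weights $e^{\tau t}$, so the inverse
of the free operator is an explicit Fourier multiplier. The result is the
scalar inequality \eqref{linear} for $N$. We apply it once, with a
well-chosen $\tau$. No Hermite operator, patching, cutoff in time or
iteration is needed. Besides the usual energy identity and the theorems of
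Plancherel, Sobolev and Riesz--Thorin, the only fact we quote is the
classical bound \cite[Chapter~VIII]{Stein}
\begin{equation}\label{bessel}
 |J(x)|+|\nabla J(x)|\le C(1+|x|)^{-(n-1)/2},\qquad
 J(x)=\int_{S^{n-1}}e^{ix\cdot\theta}\,d\theta .
\end{equation}

Several ideas are borrowed. Lemma~\ref{tomas} is proved by the dyadic
argument of Tomas~\cite{Tomas}. Solving forward in time above a spectral
level and backward below it is a classical device (compare Lax~\cite{Lax}).
Lemma~\ref{free} is the flat analogue of the parametrix bound in~\cite{KT},
and the subtraction in its proof is the one used in the limiting absorption
principle. Estimates with linear weights in unmixed norms are in~\cite{JKL}.
Adapting a linear weight to the solution is in the spirit of
Wolff~\cite{Wolff}. The example passes from one Fourier mode to the next, as
in Meshkov~\cite{Meshkov} and \cite{KLP,Rowan}. We use Rowan's sequence of
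frequencies and time scales, but an explicit corrector replaces his control
argument.

\section{The free estimate}

Let $A=-\Delta$, $q=2n/(n-2)$ and $q'=2n/(n+2)$. In polar coordinates on the
Fourier side, for Schwartz $f$,
\begin{equation}\label{spectral}
 m(A)f=\int_0^\infty m(\lambda)E_\lambda f\,d\lambda,\qquad
 E_\lambda f=J_\lambda*f,\qquad
 J_\lambda(x)=c_n\lambda^{(n-2)/2}J(\sqrt\lambda\,x),
\end{equation}
where $c_n=\frac12(2\pi)^{-n}$.

\begin{lemma}\label{tomas}
For all $\lambda>0$ we have $\|E_\lambda\|_{q'\to q}\le C$ and
$\|E_\lambda-E_1\|_{q'\to q}\le C|\lambda-1|^{1/(2n)}$.
\end{lemma}

\begin{proof}
By scaling, $\|E_\lambda\|_{q'\to q}$ does not depend on $\lambda$. So it
suffices to prove both bounds for $\frac12\le\lambda\le2$. Take
$\psi_0\in C_c^\infty(\R^n)$ equal to $1$ on the unit ball, and put
$\psi_j(x)=\psi_0(2^{-j}x)-\psi_0(2^{1-j}x)$ for $j\ge1$. Then
$\sum_{j\ge0}\psi_j=1$. By \eqref{bessel}, the mean value theorem in
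$\lambda$, and $\min\{1,s\}\le s^{1/4}$,
\[
 \|\psi_jJ_\lambda\|_\infty\le C2^{-j(n-1)/2},\qquad
 \|\psi_j(J_\lambda-J_1)\|_\infty
 \le C2^{-j(n-1)/2}\bigl(2^j|\lambda-1|\bigr)^{1/4}.
\]
The Fourier transform of $J_\lambda$ is a bounded multiple of surface
measure on a sphere, so it gives mass at most $Cr^{n-1}$ to every ball of
radius $r$. Since $|\widehat{\psi_j}(\xi)|\le C2^{jn}(1+2^j|\xi|)^{-n}$,
\[
 \|\widehat{\psi_jJ_\lambda}\|_\infty
 \le C2^{jn}\sum_{l\ge0}2^{-ln}(2^{l-j})^{n-1}\le C2^j .
\]
By Riesz--Thorin, convolution with a function $h$ has $L^{q'}\to L^q$ norm
at most $\|\hat h\|_\infty^{1-2/n}\|h\|_\infty^{2/n}$. This is at most
$C2^{-j/n}$ for $h=\psi_jJ_\lambda$, and at most
$C2^{-j/(2n)}|\lambda-1|^{1/(2n)}$ for $h=\psi_j(J_\lambda-J_1)$. Now sum
over $j$.
\end{proof}

For $\lambda\ne1$, the bounded fundamental solution of
$\partial_t+\lambda-1$ is
\[
 \Gamma(t,\lambda)=\sgn(t)\,e^{-t(\lambda-1)}\,
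 \mathbf 1_{\{t(\lambda-1)>0\}} .
\]
It satisfies
\begin{equation}\label{Gamma}
 |\Gamma|\le1,\qquad
 \int_\R|\Gamma(t,\lambda)|\,dt=\frac1{|\lambda-1|},\qquad
 \int_\R e^{-i\omega t}\Gamma(t,\lambda)\,dt=\frac1{\lambda-1+i\omega}.
\end{equation}
Put $K(t)=\Gamma(t,A)$, $(K*F)(t)=\int K(t-s)F(s)\,ds$, and
$\|g\|_X=\|g\|_{L^\infty_tL^2_x}+\|g\|_{L^2_tL^q_x}$.

\begin{lemma}\label{free}
For $f\in L^2(\R^n)$, and for $F$ with compact support in time,
\[
 \text{\rm(a)}\ \|K(\cdot)f\|_X\le C\|f\|_2,\qquad
 \text{\rm(b)}\ \|K*F\|_X\le C\|F\|_{L^1_tL^2_x},\qquad
 \text{\rm(c)}\ \|K*F\|_X\le C\|F\|_{L^2_tL^{q'}_x}.
\]
\end{lemma}

\begin{proof}
(a) The $L^\infty_tL^2_x$ bound holds because $|\Gamma|\le1$. For Schwartz
$\varphi$, Lemma~\ref{tomas} gives
\[
 \|m(A)\varphi\|_2^2
 =\int_0^\infty|m(\lambda)|^2\langle E_\lambda\varphi,\varphi\rangle\,d\lambda
 \le C\|m\|_{L^2(0,\infty)}^2\|\varphi\|_{q'}^2 .
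\]
By duality, $\|m(A)\|_{2\to q}\le C\|m\|_{L^2(0,\infty)}$. With
$r=|\lambda-1|$, write $\Gamma(t,\lambda)$ as the product of
$r^{-1/4}\Gamma(t/2,\lambda)$ and $r^{1/4}e^{-|t|r/2}$. The first factor has
squared $L^2(d\lambda)$ norm at most $\sqrt{\pi/|t|}$. Hence
\[
 \|K(t)f\|_q^2\le C\int_{\R^n}|t|^{-1/2}r^{1/2}e^{-|t|r}\,
 |\hat f(\xi)|^2\,d\xi,\qquad r=\bigl||\xi|^2-1\bigr| .
\]
Since $\int_\R|t|^{-1/2}r^{1/2}e^{-|t|r}\,dt=2\sqrt\pi$ for every $r>0$,
this proves (a).

(b) This follows from (a) by Minkowski's inequality.

(c) The $L^\infty_tL^2_x$ bound follows from (a), because
$\langle (K*F)(t),f\rangle=\int\langle F(s),K(t-s)f\rangle\,ds$. For the
$L^2_tL^q_x$ bound we may assume by density that $F\in C_c^\infty$. By
\eqref{spectral},
\[
 K(t)=K(t)\mathbf 1_{\{A>2\}}
 +\int_0^2\Gamma(t,\lambda)(E_\lambda-E_1)\,d\lambda+\kappa(t)E_1,
 \qquad \kappa(t)=\int_0^2\Gamma(t,\lambda)\,d\lambda .
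\]
We check that convolution in time with each of the three terms maps
$L^2_tL^{q'}_x$ to $L^2_tL^q_x$.

For $|\xi|^2>2$ we have $\|\Gamma(\cdot,|\xi|^2)\|_{L^1_t}\le2|\xi|^{-2}$.
By Young's inequality in $t$ and Plancherel's theorem in $x$, the first term
maps $L^2_t\dot H^{-1}_x$ to $L^2_t\dot H^1_x$. Now use the Sobolev
embeddings $L^{q'}\subset\dot H^{-1}$ and $\dot H^1\subset L^q$.

By \eqref{Gamma} and Lemma~\ref{tomas}, the $L^{q'}\to L^q$ norm of the
second term has integral in $t$ at most
$C\int_0^2|\lambda-1|^{-1+1/(2n)}\,d\lambda<\infty$. So Young's inequality
applies.

For the third term write $E_1=c_n\mathcal R^*\mathcal R$, where
$\mathcal Rf=\hat f|_{S^{n-1}}$. The map
$\mathcal R\colon L^{q'}\to L^2(S^{n-1})$ is bounded, since
$c_n\|\mathcal Rf\|_2^2=\langle E_1f,f\rangle$. The integral defining
$\kappa$ converges absolutely in $L^2(\R)$, so \eqref{Gamma} gives
\[
 \hat\kappa(\omega)=\int_{-1}^1\frac{dr}{r+i\omega}=-2i\arctan\frac1\omega .
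\]
Thus $|\hat\kappa|\le\pi$, and convolution with $\kappa$ is bounded on
$L^2(\R\times S^{n-1})$. Therefore
$F\mapsto c_n\mathcal R^*(\kappa*\mathcal RF)$ maps $L^2_tL^{q'}_x$ to
$L^2_tL^q_x$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We may assume $\mu>0$, since the case $\mu=0$ follows by letting
$\mu\downarrow0$.

\subsection*{Step 1: energy}
H\"older's inequality gives $\|v_cu\|_{q'}\le\epsilon\|u\|_q$. So
$\partial_tu\in L^2_tH^{-1}_x$, the function $N^2$ is absolutely continuous,
and the energy identity holds. For small $\epsilon$, Sobolev's inequality
gives $|\langle v_cu,u\rangle|\le\frac14\|\nabla u\|_2^2$. Also
$|\langle v_bu+w\cdot\nabla u,u\rangle|\le\frac14\|\nabla u\|_2^2+\mu N^2$.
Hence
\begin{equation}\label{energy}
 (N^2)'+\|\nabla u\|_2^2\le2\mu N^2,\qquad\text{and so}\qquad
 N(t)\le e^{\mu(t-s)}N(s)\quad(s\le t).
\end{equation}

\subsection*{Step 2: linear weights}
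We show that there is $C_0=C_0(n)\ge1$ such that, for all $\tau\ge\mu$ and
$t\in[a,b]\subset[t_1,t_3]$,
\begin{equation}\label{linear}
 e^{\tau t}N(t)\le C_0\Bigl(e^{\tau a}N(a)+e^{\tau b}N(b)
 +\sqrt{\mu\tau}\int_a^be^{\tau s}N(s)\,ds\Bigr).
\end{equation}
Passing to $u(t/\tau,x/\sqrt\tau)$ preserves the norm of $v_c$ and replaces
$\mu$ by $\mu/\tau$. So we may assume $\tau=1$ and $\mu\le1$. Then $g=e^tu$
solves
\[
 \partial_tg+(A-1)g=v_cg+f,\qquad f=v_bg+w\cdot\nabla g .
\]
Apply Duhamel's formula forward from $a$ at frequencies $|\xi|>1$, and
backward from $b$ at frequencies $|\xi|<1$. This is legitimate because, on
each bounded set of frequencies, the equation is an ordinary differential
equation in $L^2$ with a bounded generator. We obtain
\[
 g(t)=K(t-a)g(a)-K(t-b)g(b)+\int_a^bK(t-s)(v_cg+f)(s)\,ds,\qquad a<t<b.
\]
Put $G(t)=\|g(t)\|_2$. With all time norms taken over $(a,b)$,
Lemma~\ref{free} gives
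\begin{equation}\label{absorb}
 \|g\|_X\le C\bigl(G(a)+G(b)+\|f\|_{L^1_tL^2_x}\bigr)+C\epsilon\|g\|_X .
\end{equation}
The norm $\|g\|_X$ is finite by Sobolev's inequality. We fix $\epsilon$ so
small that the last term can be absorbed.

It remains to bound $f$. By \eqref{energy},
$(G^2)'+\|\nabla g\|_2^2\le4G^2$. So $G_\nu=(G^2+\nu)^{1/2}$, $\nu>0$,
satisfies
\[
 \|\nabla g\|_2\le\frac{\|\nabla g\|_2^2}{2G_\nu}+\frac{G_\nu}2
 \le-G_\nu'+\frac52G_\nu .
\]
Integrate this and let $\nu\downarrow0$. Since $\mu\le1$, we find
\[
 \|f\|_{L^1_tL^2_x}\le\sqrt\mu\int_a^b\bigl(G+\|\nabla g\|_2\bigr)\,ds
 \le G(a)+4\sqrt\mu\int_a^bG\,ds .
\]
Inserting this in \eqref{absorb} proves \eqref{linear}, as $G$ is
continuous.

\subsection*{Step 3: a tangent line}
Translate time so that $t_2=0$. Then $t_1=-d$ and $t_3=T$. Set
\[
 \gamma=(20C_0)^2\mu,\qquad \delta=\frac1{\gamma+1/d},\qquad
 L=\Lambda+\log(4C_0),\qquad
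 \phi(t)=\frac{eL}{\delta}\cdot\frac{e^{\gamma t}-1}{\gamma}.
\]
We have $\delta\le d$, $\gamma\delta\le1$ and $L\ge1$. Hence
$\phi'\ge L/\delta\ge\gamma$ on $[-\delta,T]$, and $\phi(-\delta)\le-L$.

Let $S$ be the maximum of $e^\phi N$ on $[-\delta,T]$. Let it be attained at
$t_*$, and put $\tau=\phi'(t_*)\ge\gamma\ge\mu$. With $r=\gamma(s-t_*)$, the
height of $\phi$ above its tangent line at $t_*$ is
\[
 \Theta(s)=\phi(s)-\phi(t_*)-\tau(s-t_*)
 =\frac\tau\gamma(e^r-1-r)\ge\frac{\tau}{3\gamma}\min\{r^2,|r|\}.
\]
In particular $\Theta\ge0$, and
\[
 \int_\R e^{-\Theta(s)}\,ds
 \le\frac1\gamma\Bigl(\sqrt{\frac{3\pi\gamma}\tau}+\frac{6\gamma}\tau\Bigr)
 \le\frac{10}{\sqrt{\gamma\tau}}=\frac1{2C_0\sqrt{\mu\tau}} .
\]
Apply \eqref{linear} on $[-\delta,T]$ at $t=t_*$, and multiply it by
$e^{\phi(t_*)-\tau t_*}$. This turns each $e^{\tau s}N(s)$ into
$e^{-\Theta(s)}e^{\phi(s)}N(s)$, so
\[
 S\le C_0\bigl(e^{\phi(-\delta)}N(-\delta)+e^{\phi(T)}N(T)\bigr)+\tfrac12S .
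\]
Now $S\ge N(0)$. By \eqref{energy},
$N(-\delta)\le e^{\mu d}N(t_1)\le e^\Lambda N(0)$, and therefore
$C_0e^{\phi(-\delta)}N(-\delta)\le\frac14N(0)$. We conclude that
\[
 N(0)\le4C_0\,e^{\phi(T)}N(T).
\]
Finally,
$\phi(T)\le eL(\gamma T+T/d)e^{\gamma T}\le C\Lambda(1+T/d)e^{2\gamma T}$.
This proves \eqref{bound}. \qed

\section{Proof of Theorem~\ref{sharp}}

\subsection*{Step 1: square integrable modes}
Let
\[
 h(x)=\prod_{i=1}^n\sech x_i,\qquad w_0(x)=2(\tanh x_1,\dots,\tanh x_n),
 \qquad P=\partial_t-\Delta-w_0\cdot\nabla .
\]
Differentiation gives $P(hf)=h(\partial_t-\Delta+n)f$ and
$|\partial^\alpha h|\le C_\alpha h$. Put $i_k=1$ for odd $k$ and $i_k=2$ for
even $k$. Then
\[
 U_k=a_k(t)\,h(x)\cos(kx_{i_k}),\qquad\text{where }a_k'=-(k^2+n)a_k,
\]
satisfies $PU_k=0$. Let $k_0=k_0(n)\ge2$ be a large integer. For $k\ge k_0$,
fix times and amplitudes by
\[
 s_{k_0}=0,\quad s_{k+1}=s_k+1/k,\qquad
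 a_{k_0}(0)=1,\quad a_{k+1}(s_k)=a_k(s_k).
\]
The intervals $I_k=[s_k,s_{k+1}]$ cover $[0,\infty)$, and
$e^{-3}\le a_{k+1}/a_k\le1$ on $I_k$.

Take a smooth $\zeta\colon\R\to[0,1]$ equal to $0$ on $(-\infty,\frac16]$
and to $1$ on $[\frac13,\infty)$. Define
\[
 U=\zeta\bigl(k(s_{k+1}-t)\bigr)U_k+\zeta\bigl(k(t-s_k)\bigr)U_{k+1}
 \qquad(t\in I_k).
\]
Then $U=U_k$ near $t=s_k$, so $U$ is smooth on $[0,\infty)\times\R^n$.
Moreover, $PU=0$ near the endpoints and the midpoint of each $I_k$.

\subsection*{Step 2: the corrector}
We change $U$ slightly so that its error becomes a bounded multiple of one
of its partial derivatives. On either half of $I_k$ we have
$U=U_j+\chi(t)U_l$, where $\{j,l\}=\{k,k+1\}$ and $\chi$ is one of the two
cutoffs. On that half, put
\[
 i=i_j,\qquad \rho=\partial_iU,\qquad D=|\nabla\rho|^2+k^2\rho^2,\qquad
 W=a_k(t)h(x).
\]
Write $f=O_*(Z)$ if
$|\partial_t^r\partial_x^\alpha f|\le C_{r,\alpha}k^{2r+|\alpha|}Z$ for all
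$r$ and $\alpha$. In this step all constants are independent of $k$ and
$k_0$. From the definitions,
\[
 U=O_*(W),\qquad \rho=O_*(kW),\qquad PU=\chi'U_l=O_*(kW),\qquad
 D=O_*(k^4W^2).
\]
Since $U_l$ depends on $x_i$ only through $h$,
\[
 \rho=-ja_jh\sin(jx_i)+O(W),\qquad
 \partial_i\rho=-j^2a_jh\cos(jx_i)+O(kW).
\]
Hence $\sqrt D\ge e^{-3}k^2W-CkW\ge e^{-4}k^2W$ if $k_0$ is large. We may
therefore define
\[
 z=\frac{PU}{2D},\qquad u=U+z\rho^2,
\]
and the quotient rule gives $z=O_*(k^{-3}W^{-1})$. We have
\begin{align*}
 PU&=2z|\nabla\rho|^2+2k^2z\rho^2,\\
 P(z\rho^2)&=-2z|\nabla\rho|^2+\rho^2Pz+2z\rho P\rho
             -4\rho\nabla z\cdot\nabla\rho .
\end{align*}
The two terms without a factor $\rho$ cancel. So $Pu=\rho B$ and
$\partial_iu=\rho(1+Q)$, where
\[
 B=2k^2z\rho+\rho Pz+2zP\rho-4\nabla z\cdot\nabla\rho=O(1),\qquad
 Q=\rho\,\partial_iz+2z\,\partial_i\rho=O(1/k).
\]
Fix $k_0$ so large that also $|Q|\le\frac12$. Let $\mathbf e_i$ be the $i$th
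coordinate vector. Then
\[
 \partial_tu-\Delta u=w\cdot\nabla u,\qquad
 w=w_0+\frac{B}{1+Q}\,\mathbf e_i,\qquad |w|\le C.
\]
Near the ends of each half-interval we have $z=0$, so $u=U$ and $w=w_0$
there. Thus the pieces fit together into smooth real $u$ and $w$ on
$[0,\infty)\times\R^n$.

\subsection*{Step 3: decay}
Since $u=O_*(W)$ and $h\in L^2$, the function $u$ is an energy solution, and
$\|u(t)\|_2\le Ca_k(s_k)$ for $t\in I_k$. Since $D>0$, the function
$\rho(t,\cdot)$ does not vanish identically. Neither does
$\partial_iu=\rho(1+Q)$, so $\|u(t)\|_2>0$. Next,
\[
 a_{k+1}(s_{k+1})=e^{-((k+1)^2+n)/k}\,a_k(s_k)\le e^{-k-1/2}\,a_k(s_k),
\]
and so $a_k(s_k)\le e^{(k_0^2-k^2)/2}$. For $t\in I_k$ we have
$t\le\sum_{j=2}^k1/j\le\log k$. Therefore
$\|u(t)\|_2\le Ce^{-k^2/2}\le C\exp(-\frac12e^{2t})$. \qed

\end{document}
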